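\documentclass[a4paper,11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tb}{\tilde b}
\newcommand{\tH}{\widetilde H}

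\begin{document}

\title{Topology of regular loci in Outer space and linkage of marked graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the closure of the locus of $p$-regular graphs in Outer space, when $p$ is even or the graphs have legs. It splits according to tropical $(p-2)$-spin structures, and each part is an infinite wedge of spheres. For $p$ odd and no legs we prove half of this connectivity, which is optimal for $p=5$. We deduce a classification up to linkage of marked graphs with arbitrary valencies, with one sporadic case in genus $4$, and a Lefschetz theorem for moduli of tropical spin curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first part of this paper is topological; the second draws consequences for linkage and for tropical moduli spaces. Both grow out of the linkage theorem of Caporaso \cite{Cap}. It says that one can pass from a $p$-regular graph to any other of the same genus by repeatedly contracting an edge and expanding the new vertex in a different way; the case $p=3$ goes back to Hatcher and Thurston \cite{HT}. Geometrically, the closure of the $p$-regular locus in the moduli space of tropical curves is connected through codimension one.

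The moduli space of pure tropical curves of genus $g$ with $n$ legs is a quotient of the Outer space $\cO_{g,n}$ of marked graphs, and \cite{Cap} ends by pointing to the connectivity of the corresponding loci there. Let $\cO^p_{g,n}$ be the closure of the locus of $p$-regular marked graphs. For $p=3$ this is the whole space, which is contractible by the theorem of Culler and Vogtmann \cite{CV,Ha}. We look for the counterpart of that theorem when $p\geq 4$. In genus $0$ the link of the origin is Hanlon's complex of $k$-trees, a wedge of spheres \cite{Han,TZ}. In genus at least $2$ we know of no earlier result, even on the number of components.

Let $g\geq1$ and $d=p-2\geq 2$, and let $v=(2g-2+n)/d$ be the number of vertices of a $p$-regular graph. Such a graph carries a distinguished $d$-th root of its canonical divisor, and a marking makes this \emph{spin structure} an invariant of deformation. So $\cO^p_{g,n}$ is a disjoint union of closed subsets $\cO_b$, indexed by spin structures $b$. Our main result, Theorem~\ref{main}, describes them.
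\begin{enumerate}[(i)]
\item There are $d^g$ nonempty ones, unless $n=0$ and $d$ is even, in which case there are $d^g-(d/2)^g$.
\item If $p$ is even or $n>0$, each of them is homotopy equivalent to an infinite wedge of spheres of dimension $v-1$.
\item If $p$ is odd and $n=0$, each of them is $(v/2-2)$-connected.
\item The bound in (iii) is attained for $p=5$ in every genus: the reduced homology of $\cO_b$ in degree $v/2-1$ maps onto $\Z/3$.
\end{enumerate}
For example, the Eulerian graphs in the Outer space of rank $g\geq3$ form $2^g-1$ components, and each is a wedge of $(g-2)$-spheres.

We start from the contractibility of Outer space and remove the unwanted graphs stratum by stratum, as in the ``bad simplex'' arguments of \cite{HV3}. The strata are analyzed through an ear decomposition (Subsection~\ref{earsec}), in the spirit of the Degree Theorem of Hatcher and Vogtmann \cite{HV1,MZ}. For graphs with legs the key is a topological form of the fact that among any $d$ residues modulo $d$ some have sum zero (Lemma~\ref{zerosum}). Its proof adapts an idea from degree bounds in invariant theory \cite{CSy}: classes are generated in low degree, and are killed by passing to a slightly higher degree. The class in (iv) comes from Bouc's $3$-torsion in matching complexes \cite{Bo,SW}.

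The second part occupies Section~\ref{tropsec}. Fix any list of valencies $p_1,\dots,p_s$, with $s\geq2$, and let $d$ be the greatest common divisor of the $p_i-2$. Theorem~\ref{linkage} says that two marked graphs with these valencies are linked if and only if they have the same $d$-spin structure. There is exactly one exception: $5$-regular graphs of genus $4$ without legs. This is a tropical analogue of the classification of components of strata of Abelian differentials, due to Kontsevich and Zorich \cite{KZ} and, for marked surfaces, to Calderon and Salter \cite{CS}. We borrow the word ``admissible'' from the latter work.

Tropical roots of the canonical divisor, their description by flows, and their moduli were introduced in \cite{Zh,CMP,APS}. The closure of the $p$-regular locus sits in the moduli space of pure tropical spin curves with codimension $(d-1)v$. In the cases (ii) we show that it nevertheless carries all the rational homology of that space in degrees up to $v-1$ (Theorem~\ref{lef}).

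We leave two questions open. We do not determine the exact connectivity in (iii) for $p\geq7$, and we do not treat the marked version of the statement on $3$-edge-connectivity in \cite{Cap}.

\section{The homotopy type of the regular loci}

\subsection{Terminology}

\begin{nota}{\it Spheres and marked graphs.}\label{spheres}
We use the language of \cite{Ha,HV2}. Let $M$ be the connected sum of $g$ copies of $S^1\times S^2$ with $n$ open balls removed. We call $g$ its \emph{genus} and its boundary components its \emph{legs}. We assume that its \emph{degree} $\deg M=2g-2+n$ is positive.

A \emph{sphere} is an isotopy class of embedded $2$-spheres which neither bound a ball nor are parallel to a leg. A \emph{system} is a finite, possibly empty, set of spheres which can be realized disjointly; such spheres are \emph{compatible}. Cutting along a system yields its \emph{pieces}. They are manifolds of the same kind as $M$, and their degrees add up to $\deg M$. The further spheres compatible with the system are exactly the spheres of its pieces. In genus $0$, a sphere is a partition of the legs into two sets with at least two elements each; we say that it \emph{encloses} either set. The two pieces of a separating sphere are its \emph{sides}. In positive genus, a \emph{tail} is a sphere with a side of genus $0$.

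The dual graph of a system has a vertex for each piece and an edge for each sphere. The two legs created by cutting along a sphere are its \emph{half-edges}. A \emph{marked graph} is a system all of whose pieces have genus $0$; deleting a sphere contracts the corresponding edge. A \emph{rose} is a marked graph with one vertex. Outer space $\cO_{g,n}$ is the space of marked graphs with positive edge lengths.

Let $\Gamma_{g,n}$ be the mapping class group of $M$ modulo twists along embedded $2$-spheres, so that $\Gamma_{g,0}=\Out(F_g)$ and $\Gamma_{g,1}=\Aut(F_g)$. It acts on $\cO_{g,n}$ with finite stabilizers, and it is transitive on roses.

Let $e$ be an edge of a rose. Cutting along the other edges leaves a piece of genus one with $\deg M$ legs. For each of these legs $h$, let $\lambda_h\in\Gamma_{g,n}$ slide $h$ once around the handle, in a fixed direction. The $\lambda_h$ generate a free abelian group of rank $\deg M-1$ \cite[\S1]{CHKV}. If $B$ is a nonempty proper set of these legs, $\lambda_B=\prod_{h\in B}\lambda_h$ takes $e$ to the sphere which encloses $B$ together with a fixed half-edge of $e$.
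\end{nota}

\begin{fact}[\cite{CV,Ha}]\label{contr}
The poset of marked graphs in $M$ is contractible.
\end{fact}

Let $W$ be a set of spheres. We write $\cS_W$ for the simplicial complex of nonempty systems contained in $W$. If $g\geq1$, we write $\cR_W(M)$ for the subcomplex spanned by the spheres which are not tails. A \emph{$W$-piece} is a piece of a system contained in $W$. The same notation is used for a piece $P$ in place of $M$.

\begin{lemma}\label{fiber}
The poset of marked graphs which meet $W$ is homotopy equivalent to $\cS_W$. In particular, if $g\geq1$ and $W$ contains all nonseparating spheres, then $\cS_W$ is contractible.
\end{lemma}
\begin{proof}
The marked graphs containing a given system form the product of the posets of marked graphs of its pieces, which is contractible. Apply Quillen's fiber lemma to $\tau\mapsto\tau\cap W$.
\end{proof}

Let $C_W$ be the cube complex of functions $x:W\to[0,1]$ whose support is a system. A sphere $e$ is \emph{long} at $x$ if $x(e)=1$, and \emph{short} if $0<x(e)<1$. The points with no long sphere form the \emph{open cone} on $\cS_W$. For $V\subset W$, scaling the other coordinates to zero shows that
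\begin{equation}\label{long}
\{x\in C_W:\ \text{some sphere of $V$ is long}\}\simeq\cS_V .
\end{equation}
The \emph{spine} $K_W\subset C_W$ consists of the points whose long spheres form a marked graph. Equivalently, the support is a marked graph and its short edges form a forest. The spine realizes the poset of marked graphs contained in $W$, so it is homotopy equivalent to the locus of these graphs in $\cO_{g,n}$.

\begin{defi}
Fix $d\geq2$. A \emph{spin structure} $b$ assigns a \emph{charge} in $\Z/d$ to each leg of $M$ and each half-edge of each sphere, subject to two rules:
\begin{enumerate}
\item the charges of the two half-edges of a sphere add up to $2$;
\item the charges of the legs of any piece $P$ add up to $2-2g(P)$.
\end{enumerate}
It is \emph{standard} if the legs of $M$ have charge $1$. It is \emph{even} if $d$ and all charges are even. A sphere is \emph{admissible} if its half-edges have charge $1$, and $W_0$ denotes the set of admissible spheres.
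\end{defi}

A spin structure restricts to a spin structure on each piece. We write $b(A)$ for the total charge of a set $A$ of legs. In genus $0$, the sphere enclosing $A$ has half-edges of charges $b(A)$ and $2-b(A)$.

\begin{lemma}\label{extend}
An assignment of charges to the half-edges and legs of one marked graph, obeying the two rules at its edges and vertices, extends uniquely to a spin structure. If the given charges are even, so is the extension.
\end{lemma}
\begin{proof}
Contracting a non-loop edge induces a bijection between such assignments, and it preserves evenness in both directions. So the assignments form a covering of the poset of marked graphs, which is trivial by Fact~\ref{contr}. The marked graphs containing a given sphere form a connected poset, so its charges are well defined. For rule (2), cut $P$ into pieces of genus $0$ and add up.
\end{proof}

Looking at a rose, we see that there are $d^g$ standard spin structures if $d$ divides $\deg M$, and none otherwise. Of these, $(d/2)^g$ are even if $n=0$ and $d$ is even, and none is even in the other cases.

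The constant assignment $1$ obeys the rules exactly when all valencies are $\equiv2\pmod d$. The graphs with this property are the contractions of $p$-regular graphs, for $p=d+2$. Hence
\begin{equation}\label{split}
\cO^p_{g,n}=\bigsqcup_{b\text{ standard}}\cO_b,\qquad \cO_b\simeq K_{W_0},
\end{equation}
where $\cO_b$ is the closed locus of graphs whose edges are all admissible for $b$.

\begin{nota}{\it Connectivity and depth.}
For a complex or poset $X$, let $c(X)$ be the supremum of the $k$ such that $X$ is $(k-2)$-connected. Thus $c(\emptyset)=0$, and $c(X)\geq2$ means that $X$ is nonempty and connected. For joins, $c(X*Y)\geq c(X)+c(Y)$.

Let $Z$ be a locally closed union of open cells in a simplicial or cube complex. Its \emph{depth} $\dep Z$ is the supremum of the $k$ such that the pair $(\overline Z,\overline Z\sm Z)$ is $(k-1)$-connected. The connectivity of CW pairs is preserved by pushouts and adds under products, which gives the following rules.
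\begin{enumerate}[(D1)]
\item If $B\subset A$ are subcomplexes and $\dep(A\sm B)\geq k$, then $(A,B)$ is $(k-1)$-connected. So $c(A)\geq k$ if and only if $c(B)\geq k$, and $c(B)\geq k+1$ implies $c(A)\geq k+1$.
\item Suppose $Z$ is partitioned into unions of cells, called \emph{strata}, each with a \emph{height} in a finite ordered set. Suppose that every face in $Z$ of a cell lies in the same stratum or in one of smaller height. Then $\dep Z$ is at least the minimum of the depths of the strata.
\item $\dep(Z\times Z')\geq\dep Z+\dep Z'$. The interval $(0,1)$ has depth $1$, the interval $(0,1]$ has infinite depth, and the open cone on a complex $L$ has depth at least $c(L)$.
\item Let $\kappa$ be a simplex in a simplicial complex and $L$ a subcomplex of its link. The simplices $\kappa\cup\eta$, with $\eta\in L$ or $\eta=\emptyset$, form a set of depth at least $|\kappa|-1+c(L)$. We call it the stratum of $\kappa$ with link $L$.
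\end{enumerate}
\end{nota}

\subsection{Two lemmas on subsets}
In this subsection $U$ is a finite set, and families of subsets are ordered by inclusion.

\begin{lemma}\label{codim}
Let $\cA$ be a family of nonempty proper subsets of $U$. If every maximal chain of nonempty proper subsets contains at least $k$ members of $\cA$, then $c(\cA)\geq k$.
\end{lemma}
\begin{proof}
The nonempty proper subsets triangulate a PL sphere of dimension $|U|-2\geq k-1$. Those outside $\cA$ span a subcomplex of codimension at least $k$, whose complement deformation retracts onto $\cA$. Conclude by general position.
\end{proof}

We shall use the nerve theorem in the following form \cite[Lemma~1.2]{BLVZ}. Suppose a complex is covered by finitely many subcomplexes, and every nonempty intersection of $j\geq 1$ of them has $c\geq k+1-j$. Then the complex has $c\geq k$ if and only if the nerve does.

\begin{lemma}\label{zerosum}
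Let $d\geq2$ and $b:U\to\Z/d$.
\begin{enumerate}[(a)]
\item Let $I\subsetneq U$, with $b=1$ on $I$. The family of $A\subseteq U$ with $b(A)=0$ and $A\not\subseteq I$ has $c\geq\lfloor |U|/d\rfloor$.
\item If all values of $b$ are invertible and $t\neq0$, the family of $A\subseteq U$ with $b(A)=t$ has $c\geq\lfloor(|U|+1)/d\rfloor$.
\item The family of nonempty proper $A\subset U$ with $b(A)=0$ has $c\geq|U|/d-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) and (b) together, by induction on $|U|$. Put $\epsilon=0$ in case (a); put $\epsilon=1$ and $I=\emptyset$ in case (b). Let $k=\lfloor(|U|+\epsilon)/d\rfloor$. For $Y\subseteq U$, let $\cA(Y)$ consist of the members of the family contained in $Y$.

First we show that $\cA(U)\neq\emptyset$ if $k\geq1$. In case (a), choose $d$ elements, not all in $I$. Some nonempty subset of them has sum zero. It is not contained in $I$, since a nonempty zero-sum subset of $I$ has at least $d$ elements. In case (b), each new invertible element enlarges the set of subset sums until this set is $\Z/d$. So any $d-1$ elements have every residue as a subset sum.

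Let $k\geq2$. Call $Y$ \emph{good} if $\cA(Y)$ is empty or its $(k-2)$-skeleton is null-homotopic in $\cA(U)$. We prove by induction on $|Y|$ that every $Y$ is good; the case $Y=U$ is the assertion. We may assume $Y\not\subseteq I$. We may also assume that $Y$ is not in the family, for otherwise $\cA(Y)$ is a cone.

Suppose $|Y|+\epsilon\leq(k-1)d+1$, so that there are $d-1$ elements $h_1,\dots,h_{d-1}$ outside $Y$. In case (b), some of them complete $Y$ to a member of the family, which is an upper bound for $\cA(Y)$. In case (a), consider the $d$ residues $b(Y)+b(h_1)+\dots+b(h_i)$, for $0\leq i\leq d-1$. If one of them vanishes, we again have an upper bound. Otherwise two of them agree, and we get a nonempty zero-sum set $A_0$ disjoint from $Y$. It has fewer than $d$ elements, so $A_0\not\subseteq I$. Then $A\subseteq A\cup A_0\supseteq A_0$ contracts $\cA(Y)$ in $\cA(U)$.

Suppose now $|Y|+\epsilon\geq(k-1)d+2$. The complex $\cA(Y)$ is covered by the $\cA(Y\sm h)$, for $h\in Y$. Attach a separate cone to the $(k-2)$-skeleton of each nonempty $\cA(Y\sm h)$, and call the result $X$. The sets $Y\sm h$ are good, so the inclusion $\cA(Y)\to\cA(U)$ extends over $X$. It is therefore enough to prove $c(X)\geq k$.

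The enlarged subcomplexes cover $X$ and have $c\geq k$. Their intersection over a set $J$ of $j\geq2$ indices is $\cA(Y\sm J)$. This is empty if $Y\sm J\subseteq I$. Otherwise, induction on $|U|$ gives
\[
c(\cA(Y\sm J))\geq k-1-\lceil(j-2)/d\rceil\geq k+1-j .
\]
Likewise $\cA(Y\sm h)$ is nonempty unless $Y\sm h\subseteq I$. So the nerve has the same $(k-1)$-skeleton as the complex $\{J\subset Y: Y\sm J\not\subseteq I\}$. The latter is a cone if $Y$ meets $I$, and a sphere of dimension $|Y|-2\geq k-1$ otherwise. The nerve theorem gives $c(X)\geq k$.

For (c), put $k=\lfloor(|U|-1)/d\rfloor\geq|U|/d-1$. Cover the family by the complexes $\cA(U\sm h)$ of case (a), with $I=\emptyset$. Any $j$ of them meet in a complex with $c\geq\lfloor(|U|-j)/d\rfloor\geq k+1-j$. In particular the nerve contains the $(k-1)$-skeleton of a simplex, and the nerve theorem applies.
\end{proof}

\subsection{Ear decompositions}\label{earsec}
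An \emph{ear} is a piece $Q$ of genus $0$ with two distinguished legs $h\neq h'$, its \emph{ends}. Let $E_W(Q)$ be the complex of spheres of $W$ in $Q$ which separate the ends. If $U$ is the set of the other $\deg Q$ legs, $E_W(Q)$ is the order complex of the family of nonempty proper $A\subset U$ such that the sphere enclosing $A\cup\{h\}$ lies in $W$.

\begin{defi}
Let $W\subseteq W'$. A \emph{weight} for $(W,W')$ is a real function $\phi$ on $W'$-pieces, additive under cutting along spheres of $W'$, such that
\begin{equation}\label{weight}
1+c(E_W(Q))\geq\phi(Q)
\end{equation}
for every ear $Q$ which is a $W'$-piece. If $W=W'$ we call it a weight for $W$.
\end{defi}

Let $\kappa\subset W'$ be a system and let $P$ be a nonempty set of its pieces, the \emph{base}. Assume that every sphere of $\kappa$ bounds a piece of the base, and let $N$ be the set of the other pieces. Let $\beta\subset W'\sm W$ be a system in $N$. We define $D(P,\beta)$ as the set of $x\in C_{W'}$ such that:
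\begin{enumerate}
\item the support consists of $\kappa$, $\beta$ and some spheres of $W$ lying in $N$;
\item the support cuts $N$ into pieces of genus $0$;
\item the short edges form a forest in the dual graph, once the vertices of the base are identified to a single vertex.
\end{enumerate}

\begin{lemma}\label{ear}
If $\phi$ is a weight for $(W,W')$, then $\dep D(P,\beta)\geq\phi(N)$, where $\phi(N)$ is the sum of $\phi$ over the pieces in $N$.
\end{lemma}
\begin{proof}
We use induction on the total degree of $N$. If $N$ is empty, $D=D(P,\beta)$ is a point. Otherwise choose $e\in\kappa$ with an endpoint in $N$. Let $D'\subset D$ consist of the points at which this endpoint is not joined to the base by a path of short edges other than $e$. The set $D'$ is closed in $D$, and on it $x(e)$ varies freely in $(0,1]$. So it has infinite depth.

At a point of $D\sm D'$ the edge $e$ is long, and a unique path of short edges leads from the base to the endpoint of $e$. Its first edge $e'$ lies in $\kappa$. Gluing the vertices of the path which lie in $N$ along the edges of the path gives an ear $Q$, with ends on $e'$ and $e$. We stratify $D\sm D'$ by the pair $(e',Q)$. Passing to a face in $D\sm D'$ either preserves this pair, or enlarges $Q$ by contracting an edge adjacent to it. So $-\deg Q$ serves as a height.

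Fix a nonempty stratum. The spheres of $\beta$ inside $Q$ lie on the path, and cut $Q$ into ears $Q_0,\dots,Q_j$. The stratum is the product of the following factors:
\begin{itemize}
\item an interval $(0,1)$ for $e'$, and one for each of these $j$ spheres;
\item the open cones on the $E_W(Q_i)$;
\item the set $D(P\cup\{Q\},\beta')$, with its constant coordinate $e'$ omitted, where $\beta'$ consists of the spheres of $\beta$ lying in the remaining pieces.
\end{itemize}
By (D3) and induction, its depth is at least
\[
\sum_i\bigl(1+c(E_W(Q_i))\bigr)+\phi(N)-\phi(Q)\geq\phi(N).\qedhere
\]
\end{proof}

Our first application compares two spines.

\begin{prop}\label{remove}
Let $g\geq1$, and let $\phi$ be a weight for $(W,W')$ with $\phi(M)\in\Z$. Suppose that each sphere of $W'\sm W$ has a half-edge $h$ with the following property: \eqref{weight} is strict whenever one end of $Q$ is $h$ and the other end is a half-edge of a sphere of $W'\sm W$. Then $\dep(K_{W'}\sm K_W)\geq\phi(M)$.
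\end{prop}
\begin{proof}
Stratify $K_{W'}\sm K_W$ by the set $\beta\neq\emptyset$ of spheres of the support which are not in $W$, with height $|\beta|$. Fix $\beta$ and choose $e\in\beta$.

The points at which the endpoints of $e$ are not joined by a path of short edges other than $e$ form a closed subset of the stratum. As in the previous proof, it has infinite depth. At the other points $e$ is long, and the path, which is trivial if $e$ is a loop, defines an ear $Q$ whose ends are the half-edges of $e$. Stratify these points by $Q$, with height $-\deg Q$.

The spheres of $\beta$ inside $Q$ cut it into ears $Q_0,\dots,Q_j$. The stratum of $Q$ is the product of $(0,1)^j$, of the open cones on the $E_W(Q_i)$, and of a set $D(\{Q\},\beta')$. For one of the $Q_i$ the inequality \eqref{weight} is strict. So the depth is at least
\[
j+\sum_i c(E_W(Q_i))+\phi(M)-\phi(Q)>\phi(M)-1 .\qedhere
\]
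\end{proof}

The second application compares a spine with a complex of spheres. Let $g\geq1$ and $x\in C_W\sm K_W$. Cutting along the long spheres leaves some pieces $M_1,\dots,M_s$ of positive genus. Among the short spheres in $M_i$, consider the tails of $M_i$. Their sides of genus $0$ are nested or disjoint, and removing them leaves a piece $P_i$ of the same genus as $M_i$. We call $P=\{P_1,\dots,P_s\}$ the \emph{core} of $x$.

\begin{lemma}\label{core}
The core defines a stratification of $C_W\sm K_W$ as in \textup{(D2)}. If $\phi$ is a weight for $W$, the stratum of $P$ has depth at least
\[
\phi(M)+\sum_i\bigl(c(\cR_W(P_i))-\phi(P_i)\bigr).
\]
\end{lemma}
\begin{proof}
The short spheres inside $P_i$ are not tails of $P_i$, and the remaining short edges form a forest once the $P_i$ are identified. Conversely, these conditions force the core to be $P$. So the stratum is the product of $D(P,\emptyset)$ and the open cones on the $\cR_W(P_i)$. The bound follows from Lemma~\ref{ear}.

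Passing to a face changes the core in only two ways. Making a short sphere inside $P_i$ long either lowers the total genus of the core, or preserves it and raises $s$. Contracting a short edge adjacent to $P_i$ preserves both and raises $\deg P_i$. So we may take as height the triple $(\sum g(P_i),-s,-\sum\deg P_i)$, ordered lexicographically.
\end{proof}

\begin{prop}\label{compare}
Let $g\geq1$, and let $\phi$ be a weight for $W$. Suppose that $c(\cR_W(P))\geq\phi(P)$ for every $W$-piece $P$ with $0<g(P)<g$. Then $K_W$ is a subcomplex of a complex $A\simeq\cR_W(M)$ with $\dep(A\sm K_W)\geq\phi(M)$. In particular, $c(K_W)\geq\phi(M)$ if and only if $c(\cR_W(M))\geq\phi(M)$.
\end{prop}
\begin{proof}
Let $A\subset C_W$ consist of the points with a long sphere which is not a tail. It contains $K_W$, and $A\simeq\cR_W(M)$ by \eqref{long}. The set $A\sm K_W$ is the union of the strata of Lemma~\ref{core} for which every $P_i$ has genus less than $g$.
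\end{proof}

\subsection{Graphs with legs}
If $H$ is a set of legs of $M$, let $\cS(M,H)$ be the complex of spheres such that each side of genus $0$ contains a leg of $H$. For $g\geq1$ it is contractible, by Lemma~\ref{fiber}. The case of genus $0$ is known \cite{CMPRS}; we include the proof because we shall use its pattern again.

\begin{lemma}\label{heavy}
If $g=0$ and $|H|\geq2$, then $c(\cS(M,H))\geq\deg M-1$.
\end{lemma}
\begin{proof}
If $|H|=2$, the complex is a sphere of dimension $\deg M-2$. Otherwise choose $y\in H$, and use induction on $\deg M$ and $|H|$. The vertices outside $\cS(M,H\sm y)$ are those having a side whose only leg in $H$ is $y$. Within a system these sides are nested. Stratify by the largest one, $B$, with height $\deg B$. Let $e$ be the corresponding sphere and $M'$ its other side.

We get the stratum of $e$ whose link is the join of $\cS(M',H\sm y)$ and the complex of all spheres in $B$ separating $y$ from $e$. Its depth is at least $(\deg M'-1)+(\deg B-1)=\deg M-2$. Apply (D1).
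\end{proof}

Now give $M$ any spin structure. Let $I$ be a set of legs of charge $1$, let $r\in I$, and let $H$ be a set of legs of charge different from $1$. We assume:
\begin{equation}\label{hyp}
\text{if $g=0$, then $H\neq\emptyset$ and at least two legs are not in $I$.}
\end{equation}
Call a side of a sphere \emph{light} if it has genus $0$, contains no leg of $H$, and satisfies one of the following: it does not contain $r$, or all the legs of $M$ in it belong to $I$. Let $L(M,H)$ be the complex of admissible spheres with no light side.

\begin{prop}\label{rooted}
$c(L(M,H))\geq\lfloor\deg M/d\rfloor$.
\end{prop}
\begin{proof}
We use induction on $3g-3+n$, and then on $|H|$. When we pass to a piece containing $r$, we replace $I$ by the set of its elements in that piece. So new legs never belong to $I$.

\smallskip\noindent
\emph{Case 1: $g=0$ and $H=\{y\}$.} Let $U$ be the set of legs other than $r$ and $y$. The vertices of $L(M,H)$ are the spheres enclosing $A\cup\{r\}$, where $A\subset U$, $b(A)=0$ and $A\not\subseteq I$. Since $b(U)=1-b(y)\neq0$, such an $A$ is automatically proper. Also $U\not\subseteq I$, by \eqref{hyp}. So Lemma~\ref{zerosum}(a) applies.

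\smallskip\noindent
\emph{Case 2: $H\neq\emptyset$, and $g\geq1$ or $|H|\geq2$.} Choose $y\in H$. The vertices of $L(M,H)$ outside $L(M,H\sm y)$ have a side of genus $0$ which does not contain $r$ and whose only leg in $H$ is $y$. Within a system these sides are nested. As in Lemma~\ref{heavy}, stratify by the largest one, $B$, bounded by $e$, with other side $M'$.

The link is the join of $L(M',H\sm y)$ and $E_{W_0}(B)$, where the ends of $B$ are $y$ and a half-edge of $e$. The piece $M'$ satisfies \eqref{hyp}, because its new leg is not in $I$. The ends of $B$ have charges $b(y)\neq1$ and $1$. So $E_{W_0}(B)$ is the family of Lemma~\ref{zerosum}(a), with $I=\emptyset$, on a set of $\deg B$ legs. The stratum therefore has depth at least
\[
\lfloor\deg M'/d\rfloor+\lfloor\deg B/d\rfloor\geq\lfloor\deg M/d\rfloor-1 .
\]
Apply (D1) and the inductive bound for $L(M,H\sm y)$.

\smallskip\noindent
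\emph{Case 3: $g\geq1$ and $H=\emptyset$.} Let $\overline L$ be the complex of all spheres with no light side. It is contractible by Lemma~\ref{fiber}, so it suffices to prove $\dep(\overline L\sm L(M,\emptyset))\geq\lfloor\deg M/d\rfloor$.

Given a simplex of $\overline L\sm L(M,\emptyset)$, cut $M$ along its non-admissible spheres. Let $M_0$ be the piece containing $r$, and let $\kappa\neq\emptyset$ be the set of spheres bounding $M_0$. Stratify by $\kappa$. Deleting a sphere of $\kappa$ enlarges $M_0$, and deleting any other sphere preserves it. So minus the number $3g_0-3+n_0$ of $M_0$ serves as a height.

Let $M_1,\dots,M_s$ be the other pieces of $\kappa$. For $i\geq0$, let $H_i$ be the set of legs of $M_i$ coming from $\kappa$. A light side in $M$ contains no sphere of $\kappa$, since such a sphere would have a light side itself. It follows that the link of the stratum is
\[
L(M_0,H_0)*\cS(M_1,H_1)*\dots*\cS(M_s,H_s).
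\]
The piece $M_0$ satisfies \eqref{hyp}. Indeed, if it has genus $0$ and $|H_0|=1$, it is a side which is not light, so it contains a leg of $M$ outside $I$.

If some $M_i$ with $i\geq1$ has positive genus, the link is contractible. Otherwise $|H_i|\geq2$ for all $i\geq1$, as $M_i$ is not a light side. Each sphere of $\kappa$ contributes to at most one of these $H_i$, so $s\leq|\kappa|-1$. By (D4), Lemma~\ref{heavy} and induction, the depth is at least
\[
|\kappa|-1+\lfloor\deg M_0/d\rfloor+\sum_{i\geq1}(\deg M_i-1)\geq\lfloor\deg M/d\rfloor .\qedhere
\]
\end{proof}

\begin{cor}\label{legs}
Let $g\geq1$, let $b$ be standard, and put $v=\deg M/d$. If $n>0$, then $c(K_{W_0})\geq v$. If $n=0$, there is a $(v-1)$-connected map $K_{W_0}\to\cS_{W_0}$.
\end{cor}
\begin{proof}
All legs of a $W_0$-piece have charge $1$. So for an ear $Q$, the complex $E_{W_0}(Q)$ is given by the subsets of cardinality divisible by $d$. By Lemma~\ref{codim}, $\phi=\deg/d$ is a weight for $W_0$.

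Let $P$ be a $W_0$-piece of positive genus with at least one leg. Taking for $I$ the set of all its legs, we have $L(P,\emptyset)=\cR_{W_0}(P)$. So $c(\cR_{W_0}(P))\geq\phi(P)$ by Proposition~\ref{rooted}. Now apply Proposition~\ref{compare}, noting that there are no tails when $n=0$.
\end{proof}

\subsection{Graphs without legs}
In this subsection $n=0$, $b$ is a spin structure, and $v=(2g-2)/d$.

The charges of the half-edges of each sphere can be lifted to integers $1-m$ and $1+m$, with $0\leq m\leq d/2$. Fix such lifts $\tb$, and call $m$ the \emph{level} of the sphere. Let $W_m$ be the set of spheres of level at most $m$; this agrees with the notation $W_0$. For a piece $P$ put
\[
\nu(P)=\frac1d\Bigl(2g(P)-2+\sum_{h\text{ leg of }P}\tb(h)\Bigr).
\]
This is an integer, it is additive under cutting, and $\nu(M)=v$.

\begin{lemma}\label{slab}
Let $m\geq1$ and $2m+2\leq d$. Then $\nu$ is a weight for $(W_m,W_{m+1})$, and \eqref{weight} is strict if an end $h$ of $Q$ has $\tb(h)=-m$.
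\end{lemma}
\begin{proof}
Let $Q$ have ends $h,h'$, let $U$ be the set of its other legs, and put $\nu=\nu(Q)$. We may assume $\nu\geq1$. All legs have $-m\leq\tb\leq m+2$.

Along a maximal chain of subsets $A$ from $\emptyset$ to $U$, follow the integer $\tb(h)+\tb(A)$. It starts at $\tb(h)\leq m+2$ and ends at $\nu d+2-\tb(h')\geq\nu d-m$. Each step increases it by at most $m+2\leq2m+1$.

The intervals $\Sigma_j=[jd+1-m,\,jd+1+m]$ are disjoint, and each contains $2m+1$ integers. Since $d>2m+1$, our sequence starts below $\Sigma_1$ and ends above $\Sigma_{\nu-1}$. It cannot jump upward over an interval, so it meets each of $\Sigma_1,\dots,\Sigma_{\nu-1}$ at a nonempty proper subset. If $\tb(h)=-m$, the same holds for $\Sigma_0$. These subsets give spheres of $W_m$, and Lemma~\ref{codim} applies.
\end{proof}

For $m=\lfloor d/2\rfloor$ the set $W_m$ contains every sphere, so its spine is contractible. Lowering $m$ one step at a time with Proposition~\ref{remove}, we obtain
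\begin{equation}\label{levelone}
c(K_{W_1}(P))\geq\nu(P)\quad\text{for every $W_1$-piece $P$ of positive genus.}
\end{equation}
The last step, from $W_1$ to $W_0$, depends on the parity of $d$. The non-admissible spheres of $W_1$ have half-edges with $\tb=0$ and $\tb=2$. We call the second one the \emph{head}.

\begin{prop}\label{even}
If $d$ is even and $b$ is not even, then $c(K_{W_0})\geq v$.
\end{prop}
\begin{proof}
We first observe that every stratum of $C_{W_1}\sm K_{W_1}$ in Lemma~\ref{core} has depth at least $v$. If $d=2$, then $W_1$ contains every sphere, the complexes $\cR_{W_1}(P_i)$ are contractible, and we may use the weight $0$. If $d\geq4$, then $\nu$ is a weight for $W_1$ by Lemma~\ref{slab}. By \eqref{levelone}, Proposition~\ref{compare} and induction on the genus, $c(\cR_{W_1}(P))\geq\nu(P)$ for every $W_1$-piece of positive genus. This gives the bound.

A sphere of $W_1$ is admissible if and only if its charges are odd. Let $A\subset C_{W_1}$ consist of the points with a long admissible sphere; by \eqref{long}, $A\simeq\cS_{W_0}$. Since $b$ is not even, Lemma~\ref{extend} shows that $K_{W_1}\subset A$.

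We claim that $A\sm K_{W_1}$ is a union of strata. Let $x$ have core $P$, and let $N$ be the set of remaining pieces. Suppose that all long spheres of $x$ have even charges. The short edges which are not inside the core form a forest once the pieces of the core are identified. At each vertex in $N$ the charges have an even sum. Pruning the leaves of the forest one at a time, we find that all these short edges have even charges too. By Lemma~\ref{extend}, $b$ is even on every piece in $N$, and on every sphere bounding the core. Conversely, this last condition implies $x\notin A$, and it depends only on $P$. The claim follows.

Hence $\dep(A\sm K_{W_1})\geq v$. By \eqref{levelone} we get $c(\cS_{W_0})\geq v$, and Corollary~\ref{legs} finishes the proof.
\end{proof}

\begin{prop}\label{odd}
If $d$ is odd, then $v$ is even and $c(K_{W_0})\geq v/2$.
\end{prop}
\begin{proof}
By \eqref{levelone} it suffices to check that $\nu/2$ satisfies the hypotheses of Proposition~\ref{remove} for $(W_0,W_1)$. Let $Q$ be an ear which is a $W_1$-piece, with ends $h,h'$ and set of other legs $U$. Write $\nu=\nu(Q)$ and $E=E_{W_0}(Q)$. All legs have $\tb\in\{0,1,2\}$, and $\tb(U)=\nu d+2-\tb(h)-\tb(h')$.

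If both ends have charge $1$, then $|U|\geq\nu d/2$, and Lemma~\ref{zerosum}(c) gives $1+c(E)\geq\nu/2$.

If exactly one end has charge $1$, then $|U|\geq(\nu d-1)/2$. Lemma~\ref{zerosum}(a) gives $1+c(E)\geq(|U|+1)/d\geq\nu/2$.

If neither end has charge $1$, then $E$ is the family of all $A\subseteq U$ with $b(A)=1-b(h)\neq0$. Deleting the legs of charge $0$ from each $A$ is a deformation retraction. At least $\nu d/2-1$ legs remain, and their charges are invertible. Lemma~\ref{zerosum}(b) gives $c(E)\geq\lfloor\nu/2\rfloor$, so $1+c(E)>\nu/2$.
\end{proof}

For the linkage theorem we need one more case.

\begin{prop}\label{two}
If $d\geq5$ is odd and $v=2$, then $K_{W_0}$ is connected.
\end{prop}
\begin{proof}
Here $g=d+1\geq6$. By Corollary~\ref{legs} it suffices to show that $\cS_{W_0}$ is connected. For a marked graph $\tau\subset W_1$, let $X(\tau)$ be the set of admissible spheres which belong to $\tau$ or are compatible with it. We claim that $X(\tau)$ is nonempty and lies in one component of $\cS_{W_0}$.

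This suffices. The set $X(\tau)$ grows under contraction and $K_{W_1}$ is connected by \eqref{levelone}, so the component does not depend on $\tau$. Moreover, by Corollary~\ref{legs} applied to its pieces, every admissible sphere belongs to some marked graph contained in $W_0$.

The claim is clear if $\tau$ has an admissible edge, so assume that it has none. The number of heads at each vertex is $\equiv1\pmod d$, and the number of edges exceeds the number of vertices by $d$. So one vertex has $g=d+1$ heads, and the sphere enclosing $g/2$ of them is admissible.

To see that $X(\tau)$ lies in one component, we may take $\tau$ to be a rose. A sphere of $X(\tau)$ encloses exactly $g/2$ heads on either side. So it is equal to, or compatible with, the sphere $e_A$ which encloses just a set $A$ of $g/2$ heads. It remains to join $e_A$ to $e_{A'}$ when $|A\cup A'|=g/2+1$. As $g\geq6$, there are two heads outside $A\cup A'$. Let $e$ be the edge of the first, and slide the second, $h$, around $e$. The spheres $\lambda_h^i(e)$ are compatible with $e_A$ and $e_{A'}$. Their charges change by $2$ at each step, so one of them is admissible.
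\end{proof}

\subsection{$5$-regular graphs}
Let $n=0$ and $d=3$, so that $g=3k+1$ and $v=2k$ for some $k\geq1$.

The matching complex $\Mat_m$ has as simplices the sets of disjoint pairs in an $m$-element set. To an ordering $h_1,\dots,h_{3j+1}$ of a set we associate the cycle
\begin{equation}\label{cycle}
(h_1h_2-h_1h_3)*(h_4h_5-h_4h_6)*\dots*(h_{3j-2}h_{3j-1}-h_{3j-2}h_{3j}),
\end{equation}
which does not involve the last element.

\begin{fact}[{\cite{BLVZ,Bo}; see \cite[Theorems 1.1, 1.3, Lemma 2.5]{SW}}]\label{bouc}
We have $c(\Mat_m)\geq\lfloor(m+1)/3\rfloor$. The group $\tH_{j-1}(\Mat_{3j+1};\Z)$ is generated by the cycles \eqref{cycle}, and it is isomorphic to $\Z/3$ for $j\geq2$.
\end{fact}

We need two consequences, valid for all $j\geq0$.
\begin{enumerate}[(M1)]
\item The cycles \eqref{cycle} with a prescribed last element already generate.
\item Given a reference ordering, some homomorphism $\tH_{j-1}(\Mat_{3j+1})\to\Z/3$ sends each cycle \eqref{cycle} to the sign of its ordering.
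\end{enumerate}
For $j=0$ the group is $\Z$ and there is nothing to prove. For $j\geq2$ the cycles are permuted transitively, so each of them is a generator; and the transposition of $h_2$ and $h_3$ acts by $-1$, so the symmetric group acts by the sign. For $j=1$ the complex is three disjoint edges, so (M1) is clear. Label the three edges by $\Z/3$. Each transposition acts on the labels by a map $t\mapsto a-t$, and this gives (M2).

\begin{prop}\label{five}
For every spin structure, $\tH_{k-1}(K_{W_0};\Z)$ maps onto $\Z/3$. If $k=1$, then $K_{W_0}$ has at least three components.
\end{prop}
\begin{proof}
Let $K$ be the full spine, and let $K^+\subset K$ consist of the points with a long admissible sphere. By Lemma~\ref{fiber}, $K^+\simeq\cS_{W_0}$. By Fact~\ref{contr} and Corollary~\ref{legs},
\[
H_k(K,K^+)\cong\tH_{k-1}(\cS_{W_0})\cong\tH_{k-1}(K_{W_0}).
\]
Call a marked graph \emph{bad} if it has no admissible edge. Bad roses exist: $\Gamma_{g,0}$ is transitive on the spin structures, since by Proposition~\ref{odd} each of them has an admissible rose, and by Lemma~\ref{extend} some spin structure has a bad rose.

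Let $\tau$ be bad. Each of its edges has a head, and a vertex $u$ has $3k_u+1$ heads for some $k_u\geq 0$. Counting edges gives $\sum_u k_u=k$. Let $T_u$ be the complex of admissible spheres in the piece $u$, that is, of spheres with $2$ modulo $3$ heads on each side. Let $T(\tau)$ be the join of the $T_u$.

\smallskip\noindent
\emph{Step 1.} Send a pair of heads at $u$ to the sphere enclosing just this pair. We claim that the resulting map $\Mat_{3k_u+1}\to T_u$ is an isomorphism on $\tH_i$ for $i\leq k_u-1$.

If $k_u=0$, both complexes are empty. Otherwise, forgetting a leg of charge $0$ is a simplicial map whose fiber over an interior point of a simplex is the dual tree of that simplex. It is thus a homotopy equivalence, and we may assume that all legs of $u$ are heads. If $k_u=1$, then $T_u$ is three points and the claim is clear.

If $k_u\geq2$, the matching complex is a subcomplex of $T_u$. Stratify its complement by the set $\kappa$ of spheres having at least five heads on each side, with height $|\kappa|$. The link is a join of complexes $\Mat_{m_i}$, where $m_0,\dots,m_{|\kappa|}$ count the heads of $u$ in the pieces of $\kappa$. We have $c(\Mat_{m_i})\geq(m_i-1)/3$ always. At the leaves of the dual tree of $\kappa$, of which there are at least two, we have $m_i\equiv2\pmod3$ and $c(\Mat_{m_i})\geq(m_i+1)/3$. So the depth is at least
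\[
|\kappa|-1+\tfrac13\bigl(3k_u+1-(|\kappa|+1)+4\bigr)\geq k_u+1,
\]
and the claim follows.

By the K\"unneth formula, $\tH_i(T(\tau))=0$ for $i<k-1$, and $\tH_{k-1}(T(\tau))$ is the tensor product of the groups $\tH_{k_u-1}(\Mat_{3k_u+1})$.

\smallskip\noindent
\emph{Step 2.} A cube of $K\sm K^+$ is given by bad marked graphs $\sigma\subset\tau$ and a simplex of $T(\tau)$, possibly empty. Its long spheres are those of $\sigma$. Filter the relative chain complex by $|\tau\sm\sigma|$. By Step 1, the resulting spectral sequence gives
\[
H_k(K,K^+)=\Bigl(\bigoplus_{\tau\text{ bad}}\tH_{k-1}(T(\tau))\Bigr)\Big/\sim ,
\]
where a class is identified with its image under $T(\tau)\subset T(\tau\sm e)$, for every non-loop edge $e$.

\smallskip\noindent
\emph{Step 3.} A \emph{listing} of $\tau$ consists of a distinguished head at each vertex, together with an ordering of the other $3k$ heads in $k$ consecutive triples, each triple lying at one vertex. By formula \eqref{cycle}, a listing defines a class $z\in\tH_{k-1}(T(\tau))$. We also give it a sign $\varepsilon$, as follows.

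Order the vertices arbitrarily. Order the edges according to their heads: first the $3k$ listed heads, then the distinguished ones in the order of the vertices. Orient each edge towards its head, and let $\partial$ be the boundary map on real chains. Fix once and for all a basis $\gamma_1,\dots,\gamma_g$ of $H_1(M;\R)=\ker\partial$. Complete it to a basis of the $1$-chains by $a_1,\dots,a_l$, and choose a vertex $w$. Let $\varepsilon$ be the sign of
\[
\det(\gamma_1,\dots,\gamma_g,a_1,\dots,a_l)\cdot\det(w,\partial a_1,\dots,\partial a_l).
\]
It does not depend on the $a_i$, on $w$, or on the order of the vertices.

Any two listings are related by exchanges of two triples, or of two heads at one vertex. Each exchange reverses $\varepsilon$. It also reverses the value on $z$ of the tensor product of the homomorphisms (M2). Hence there is a homomorphism $\theta_\tau:\tH_{k-1}(T(\tau))\to\Z/3$ with $\theta_\tau(z)=\varepsilon$ for every listing.

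Let $e$ be a non-loop edge, with its head at $u$. By (M1), $\tH_{k-1}(T(\tau))$ is generated by the classes of listings in which this head is distinguished. Such a listing induces a listing of $\tau\sm e$ with the same triples, and so with the same cycle $z$. The two listings have the same sign: put $u$ and $e$ last, take $a_l=e$, and expand both determinants along their last column. Thus the $\theta_\tau$ define a surjection $H_k(K,K^+)\to\Z/3$.

If $k=1$, then $T(\tau)$ has three components, and $\theta_\tau$ is nonzero on the difference of any two. So they lie in three different components of $\cS_{W_0}$.
\end{proof}

\subsection{The main theorem}
We can now assemble the results of this section.

\begin{thm}\label{main}
Let $g\geq1$, $p\geq4$ and $d=p-2$, and suppose that $v=(2g-2+n)/d$ is a positive integer. Let $b$ be a standard spin structure, and let $\cO_b$ be the corresponding part of $\cO^p_{g,n}$ in \eqref{split}.
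\begin{enumerate}
\item $\cO_b$ is nonempty if and only if $b$ is not even.
\item If $p$ is even or $n>0$, each nonempty $\cO_b$ is homotopy equivalent to an infinite wedge of spheres of dimension $v-1$.
\item If $p$ is odd and $n=0$, then $\cO_b$ is $(v/2-2)$-connected. If moreover $p\geq7$, it is connected.
\item If $p=5$ and $n=0$, then $\tH_{v/2-1}(\cO_b;\Z)$ maps onto $\Z/3$.
\end{enumerate}
\end{thm}
\begin{proof}
An even spin structure has no admissible sphere. The rest of (1), and all the connectivity bounds, follow from Corollary~\ref{legs} and Propositions~\ref{even}, \ref{odd} and \ref{two}. Part (4) is Proposition~\ref{five}.

An admissible graph has at most $v$ vertices, so $K_{W_0}$ has dimension at most $v-1$. In case (2) it is $(v-2)$-connected, hence a wedge of $(v-1)$-spheres. Suppose that this wedge is finite. By \ref{spheres}, $\Gamma_{g,n}$ contains a free abelian group of rank $dv-1$. A subgroup $\Lambda$ of finite index in it fixes $b$ and acts trivially on $H_*(K_{W_0};\Z/2)$. The action on $K_{W_0}$ is free, because stabilizers are finite. Let $q$ be the top degree in which this homology is nonzero. The spectral sequence of the covering gives $H_{dv-1+q}(K_{W_0}/\Lambda;\Z/2)\neq0$. This is impossible, since $dv-1>v-1$.
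\end{proof}

\begin{remark}\label{three}
For $(p,g,n)=(5,4,0)$ the number of components of $\cO_b$ is exactly three, if one uses Nitsche's computer-assisted theorem that $\Aut(F_4)$ has property (T) \cite{Ni}. Nothing else in this paper depends on it.

Form a bipartite graph as follows. Its vertices are the components of the poset of bad marked graphs and the components of its complement. Its edges are the components of the poset of pairs $\tau\subset\tau'$ with $\tau$ bad and $\tau'$ not bad. By Fact~\ref{contr} this graph is a tree. Contractions induce bijections between the three-element sets $\pi_0T(\tau)$, by Step 3 above, so vertices of the first kind have valency at most $3$.

The stabilizer of $b$ is transitive on the vertices of each kind: those of the first kind contain bad roses, and those of the second contain admissible roses. It has finite index in $\Out(F_4)$, so it fixes a vertex by property (T). Since there are at least three vertices of the second kind, there is only one of the first kind, and the assertion follows.
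\end{remark}

\section{Linkage and moduli of tropical curves}\label{tropsec}

\subsection{The marked linkage theorem}
Fix integers $p_1,\dots,p_s\geq3$ with $\sum(p_i-2)=\deg M$. A marked graph has \emph{type} $\mu=(p_1,\dots,p_s)$ if these are its valencies, in some order. The following is the definition of \cite{Cap}, with markings retained.

\begin{defi}
Two marked graphs $\tau,\tau'$ of type $\mu$ are \emph{strongly linked} if there are non-loop edges $e\in\tau$ and $e'\in\tau'$ such that $\tau\sm e=\tau'\sm e'$, with $e$ and $e'$ contracted to the same vertex. Two marked graphs are \emph{linked} if they are joined by a sequence of strong links among graphs of type $\mu$.
\end{defi}

\begin{lemma}\label{trees}
In genus $0$, any two marked graphs of type $\mu$ are linked.
\end{lemma}
\begin{proof}
This is clear for $s\leq2$, and we proceed by induction on $s$. Call a set $A$ of legs a \emph{leaf} of a tree if some vertex carries exactly these legs and one edge. Trees with a common leaf are linked, by induction. So every set of $p_i-1$ legs determines a linkage class, and every class arises in this way.

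Disjoint sets of sizes $p_i-1$ and $p_j-1$, with $i\neq j$, are leaves of a common tree. So they determine the same class. If two sets of size $p_i-1$ differ in one element, their union misses $\sum_{l\neq i}(p_l-2)$ legs. This number is at least $p_j-1$, because $s\geq3$. So these two sets determine the same class as well, and all the classes coincide.
\end{proof}

Put $d=\gcd(p_1-2,\dots,p_s-2)$. A marked graph of type $\mu$ is admissible for a unique standard spin structure modulo $d$, which we call its spin structure. For $d=1$ we agree that there is a single spin structure and that every sphere is admissible.

\begin{thm}\label{linkage}
Let $g\geq1$ and $s\geq2$, and suppose that $(g,n,\mu)\neq(4,0,(5,5))$. Two marked graphs of type $\mu$ are linked if and only if they have the same spin structure. The number of linkage classes is $d^g-(d/2)^g$ if $n=0$ and $d$ is even, and $d^g$ otherwise.

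In the excluded case, each spin structure is shared by at least three linkage classes.
\end{thm}
\begin{proof}
A contraction of an admissible graph is admissible. So linked graphs have the same spin structure $b$, and lie in the same component of $K_{W_0}$. The last assertion thus follows from Proposition~\ref{five}. Outside the excluded case, $K_{W_0}$ is connected or empty: we have $v=\deg M/d\geq s\geq2$, so this follows from Theorem~\ref{main}, or from Fact~\ref{contr} if $d=1$.

Every admissible rose $R$ can be expanded to a graph of type $\mu$. By Lemma~\ref{trees} all such expansions are linked, so $R$ determines a linkage class $[R]$. Every class arises in this way. It remains to show that $[R]$ depends only on $b$.

Any two spanning trees of a graph are related by exchanges of single edges. Since $K_{W_0}$ is connected, any two admissible roses are therefore related by steps $R\mapsto\lambda_BR$. Here we use the notation of \ref{spheres} for some edge $e$ of $R$, and $|B|$ is divisible by $d$.

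Fix the edges of $R$ other than $e$. If $|B|=p_i-2$, then $R\cup\lambda_BR$ is a marked graph with two vertices, one of them of valency $p_i$. It can be expanded to a graph of type $\mu$, so $[R]=[\lambda_BR]$. The same holds for every admissible rose containing the fixed edges.

Since $0<p_i-2<\deg M$, the group generated by these $\lambda_B$ contains all the elements $\lambda_h\lambda_{h'}^{-1}$. By the definition of $d$, it then contains every product $\prod\lambda_h^{t_h}$ with $\sum t_h\equiv0\pmod d$. Hence $[R]=[\lambda_BR]$ whenever $d$ divides $|B|$. The count of classes follows from Theorem~\ref{main}(1).
\end{proof}

\subsection{Moduli of tropical spin curves}
Let $p$, $d$ and $v$ be as in Theorem~\ref{main}. The quotient $\cO_{g,n}/\Gamma_{g,n}$ is the moduli space of pure tropical curves of genus $g$ with $n$ legs. We denote by $\cM^p_{g,n}$ the closure in it of the $p$-regular locus.

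For a standard spin structure $b$, the function $1-b$ on the half-edges of a marked graph is a flow modulo $d$. Its divergence is the canonical divisor $\sum_u(\operatorname{val}(u)-2)\,u$, where legs count towards the valency. By \cite[Theorem~4.16]{APS}, such flows correspond to the $d$-th roots of the canonical class on the tropical curve. The curves of $\cM^p_{g,n}$ are those for which the zero flow is one of them.

By Theorem~\ref{main}(1), every standard spin structure which is not even has an admissible rose, and this rose determines it. So $\Gamma_{g,n}$ permutes these structures transitively. Let $\Gamma_b$ be the stabilizer of one of them. Then
\[
\cM^{\rm spin}_{g,n}=\cO_{g,n}/\Gamma_b
\]
is the moduli space of pure tropical curves with such a root. It has dimension $3g-3+n$, and it contains $\cM^p_{g,n}=\cO_b/\Gamma_b$ as a closed subset of dimension $g-1+v$.

\begin{thm}\label{lef}
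Put $k=v$ if $p$ is even or $n>0$, and $k=v/2$ otherwise. The inclusion $\cM^p_{g,n}\subset\cM^{\rm spin}_{g,n}$ is $(k-1)$-connected as a map of orbispaces, that is, of homotopy quotients by $\Gamma_b$. In particular,
\[
H_i(\cM^p_{g,n};\Q)\longrightarrow H_i(\cM^{\rm spin}_{g,n};\Q)=H_i(\Gamma_b;\Q)
\]
is an isomorphism for $i\leq k-2$ and is onto for $i=k-1$.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, the inclusion of $\cO_b$ in the contractible space $\cO_{g,n}$ is $(k-1)$-connected. Hence so is the induced map of homotopy quotients. As stabilizers are finite, these have the rational homology of the ordinary quotients.
\end{proof}

Finally, we obtain a counterpart for free groups of the generating sets for spin mapping class groups in \cite{CS}.

\begin{cor}
Let $v\geq2$ and $(p,g,n)\neq(5,4,0)$, and let $R$ be an admissible rose. Then $\Gamma_b$ is generated by the finite stabilizer of $R$ and the elements $\lambda_B$ with $|B|=d$ associated to the edges of $R$.
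\end{cor}
\begin{proof}
The group $\Gamma_b$ is transitive on admissible roses. By the proof of Theorem~\ref{linkage}, any two of them are related by steps $R'\mapsto\lambda_B^{\pm1}R'$ with $|B|=d$.
\end{proof}

For $n=0$ the $\lambda_B$ are Whitehead automorphisms. For $p=4$ and $n=0$, the edges of charge $1$ form a cycle modulo $2$, and $\Gamma_b$ is the stabilizer in $\Out(F_g)$ of a nonzero class in $H_1(F_g;\Z/2)$. Thus the moduli space of Eulerian graphs of genus $g$ has the rational homology of this group in all degrees up to $g-3$.

\end{document}
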